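\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\mathcal L_a}

\begin{document}
\title[Short proofs for the INLS with inverse-square potential]{Short proofs of the threshold dichotomy and of local well-posedness for the inhomogeneous NLS with inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criteria of Campos and Guzm\'an for global existence and blow-up of $H^1$ solutions of
\[
iu_t+\Delta u-a|x|^{-2}u+|x|^{-b}|u|^\alpha u=0 .
\]
One virial inequality, with an explicit weight, treats the mass-critical and intercritical powers together, for both radial and finite-variance data. It needs only a negative upper bound for the virial functional, so no coercivity lemma is required. We also obtain their local well-posedness theorem, in its full range, from one nonlinear estimate with one admissible pair.
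\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{INLS}
i\partial_tu-\La u+\lambda|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0\in H^1_a(\R^N),
\end{equation}
where $\La=-\Delta+a|x|^{-2}$ and $\lambda=\pm1$. Unless stated otherwise,
\begin{equation}\label{range}
N\ge3,\qquad a>-\tfrac{(N-2)^2}{4},\qquad 0<b<2,\qquad 0<\alpha<\tfrac{4-2b}{N-2}.
\end{equation}
By Hardy's inequality, the form domain $H^1_a$ of $\La$ is $H^1$, with an equivalent norm.

If $u$ is a solution, so is $u_\mu(t,x)=\mu^{(2-b)/\alpha}u(\mu^2t,\mu x)$. The corresponding critical index is $s_c=\frac N2-\frac{2-b}{\alpha}$. The equation is mass-critical if $s_c=0$ and intercritical if $0<s_c<1$. Put $p=\alpha+2$ and
\[
M(f)=\int|f|^2,\qquad K(f)=\int|\nabla f|^2+\frac{a|f|^2}{|x|^2},\qquad P(f)=\int|x|^{-b}|f|^p .
\]
The flow conserves the mass $M$ and the energy $E=\frac12K-\frac\lambda pP$.

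Let us recall what is known. For $a=b=0$, the threshold theory goes back to Glassey \cite{Gl}, Weinstein \cite{We}, Ogawa--Tsutsumi \cite{OT} and Holmer--Roudenko \cite{HR}. See \cite{Fa,Di} for $a=0$ and \cite{KMVZ} for $b=0$. With both singular coefficients present, solutions are constructed by the energy method \cite{OSY,Su}. Campos and Guzm\'an \cite{CG} found the threshold between global existence and blow-up, and developed a Strichartz theory. An, Jang and Kim \cite{AJK} went on to data at and above the threshold, relying on \cite{CG} for radial blow-up below it. Majdoub and Saanouni \cite{MS} recently expressed the threshold through normalized ground states.

Our main aim is a simpler proof of the dichotomy of \cite{CG}. Set
\[
\beta=\tfrac{N\alpha+2b}{2}=2+\alpha s_c,\qquad \gamma=p-\beta>0,\qquad J(f)=\frac{P(f)}{K(f)^{\beta/2}M(f)^{\gamma/2}} .
\]
A \emph{ground state} is a maximizer $Q$ of $J$ on $H^1\setminus\{0\}$ that solves
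\begin{equation}\label{ell}
\La Q+Q=|x|^{-b}|Q|^\alpha Q .
\end{equation}

\begin{proposition}\label{ground}
There is a positive ground state. Every ground state satisfies
\begin{equation}\label{poho}
K(Q)/\beta=M(Q)/\gamma=P(Q)/p ,
\end{equation}
and the values $M(Q)$, $K(Q)$, $E(Q)$ are the same for all of them.
\end{proposition}

\begin{theorem}[Mass-critical case]\label{crit}
Let $\lambda=1$ and $\alpha=\frac{4-2b}{N}$, and let $u$ be the maximal solution of \eqref{INLS}.
\begin{itemize}
\item[a)] If $M(u_0)<M(Q)$, then $u$ is global and bounded in $H^1_a$.
\item[b)] If $E(u_0)<0$, and $u_0$ is radial or $|x|u_0\in L^2$, then $u$ blows up in finite time in both directions.
\end{itemize}
\end{theorem}

\begin{theorem}[Intercritical case]\label{inter}
Let $\lambda=1$, $\frac{4-2b}{N}<\alpha<\frac{4-2b}{N-2}$ and $\kappa=\frac{1-s_c}{s_c}$. Let $u$ be the maximal solution of \eqref{INLS}, and suppose that $M(u_0)^\kappa E(u_0)<M(Q)^\kappa E(Q)$.
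\begin{itemize}
\item[a)] If $M(u_0)^\kappa K(u_0)<M(Q)^\kappa K(Q)$, then $u$ is global and bounded in $H^1_a$.
\item[b)] If $M(u_0)^\kappa K(u_0)>M(Q)^\kappa K(Q)$, and $u_0$ is radial or $|x|u_0\in L^2$, then $u$ blows up in finite time in both directions.
\end{itemize}
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{CG}, with the conditions raised to the power $2/s_c$ or $1/s_c$ and the misprinted exponents in b) corrected. The threshold there is defined by the same $Q$; see \cite[Lemma 3.2]{CG}.

The difficult case is radial blow-up, which \cite{CG} proves twice. For $s_c>0$, the localization error is absorbed by $\epsilon\|\nabla u\|_2^2$. This requires quantitative energy trapping and a strengthened virial inequality \cite[Lemmas 3.5--3.7]{CG}. For $s_c=0$ no such term is available, so a second, piecewise cutoff is built and two of its defects are compared.

We use instead the single weight given by
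\[
\nabla\phi=2(1-m)x,\qquad m=\frac{|x|^{2k}}{R^{2k}+|x|^{2k}} .
\]
All the localization errors that involve $\nabla u$ or the nonlinearity are controlled by the one function $m$. Since $m$ increases with $|x|$, it can be moved inside the integral in the proof of Strauss' inequality at no cost. Since it vanishes to high order at the origin, it cancels the resulting negative power of $|x|$, whatever the value of $\alpha$. The error is then absorbed by the term $-8\int m|\nabla u|^2$, which the localization itself supplies. The resulting criterion, Proposition \ref{blow}, does not depend on $s_c$. Both theorems follow from it in a few lines.

Absorbing the error into the kinetic defect by a weighted form of Strauss' inequality \cite{St} is the idea of Ogawa and Tsutsumi \cite{OT}. The closest weight we know is the Gaussian one of Nguyen and Dinh \cite{ND}, who also let a single defect control all errors. They treat a mass-critical system, with a defect vanishing to second order and a dyadic decomposition into annuli. Taking $k$ large is what lets one argument cover all powers here. The variational steps are the classical ones of \cite{We,HR}, and the bound \eqref{Gbound} appears in an equivalent form in \cite{AJK}.

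Our second aim is the local theory in Strichartz spaces. Let
\[
\rho=\tfrac{N-2}{2}-\sqrt{\tfrac{(N-2)^2}{4}+a},\qquad \rho_+=\max\{\rho,0\}.
\]

\begin{theorem}\label{LWP}
Let $N\ge3$, $a>-\frac{(N-2)^2}{4}$, $b\ge0$, $\lambda=\pm1$, and suppose that
\begin{equation}\label{hyp}
\max\{0,\tfrac{2-2b}{N}\}<\alpha<\tfrac{4-2b}{N-2},\qquad b+(\alpha+1)\rho_+<\tfrac N2 .
\end{equation}
For every $u_0\in H^1_a$ there are $T=T(\|u_0\|_{H^1_a})>0$ and a unique solution of \eqref{INLS} that belongs to $C([0,T];H^1_a)\cap L^q([0,T];H^{1,r}_a)$ for every admissible pair $(q,r)$.
\end{theorem}

\begin{remark}
This is Theorem 1.4 of \cite{CG}, with its two cases merged. Indeed, let
\[
d=\frac{\alpha(N-2)-(2-2b)}{2(\alpha+1)}=\frac{N-2}2-\frac{N/2-b}{\alpha+1}.
\]
The second condition in \eqref{hyp} says that $b<\frac N2$ and $\sqrt{(N-2)^2/4+a}>d$. The last inequality is automatic if $\alpha\le\frac{2-2b}{N-2}$. Otherwise it reads $a>-\frac{(N-2)^2}4+d^2$.
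\end{remark}

As in \cite{CG}, we use Kato's method \cite{Ka}. The two nonlinear lemmas and four sets of exponents of that paper are replaced by Lemma \ref{nonlin}. The derivative of $|x|^{-b}$ is handled by Hardy's inequality, as in \cite{GM}. We do not revisit the small-data and scattering results of \cite{CG}.

Section \ref{sec2} lists the results that we quote, none of which is proved in \cite{CG}. Section \ref{sec3} contains the proofs of Proposition \ref{ground} and Theorems \ref{crit} and \ref{inter}, and Section \ref{sec4} that of Theorem \ref{LWP}. The virial identity is a standard input of \cite{CG,AJK} and of our argument. It is usually computed for smooth solutions, so we justify it in an appendix.

\section{Notation and preliminaries}\label{sec2}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and set $2^*=\frac{2N}{N-2}$ and $2_*=\frac{2N}{N+2}$. The operator $\La$ is the Friedrichs extension. Following \cite[Section 4]{CG}, we measure $H^{1,r}_a$ by $\|f\|_r+\|\sqrt{\La}f\|_r$. A pair $(q,r)$ is \emph{admissible} if $2\le q\le\infty$ and $\frac2q+\frac Nr=\frac N2$.

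Theorems \ref{crit} and \ref{inter} refer to the solution given by the energy method.

\begin{lemma}[\cite{OSY,Su}]\label{cauchy}
Under \eqref{range}, problem \eqref{INLS} has a maximal solution
\[
u\in C((-T_-,T_+);H^1)\cap C^1((-T_-,T_+);H^{-1}),
\]
and it conserves $M$ and $E$. Solutions are unique in $L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$; in particular, radial data give radial solutions. If $T_+$ or $T_-$ is finite, then $\|u(t)\|_{H^1}$ is unbounded near that endpoint.
\end{lemma}

The next two linear results are used only in Section \ref{sec4}.

\begin{lemma}[Strichartz estimates \cite{BPST,BM}]\label{strich}
Let $I=[0,T]$, $f\in L^2$ and $g\in L^2_IL^{2_*}$. Then $w(t)=e^{-it\La}f+\int_0^te^{-i(t-s)\La}g(s)\,ds$ belongs to $C(I;L^2)$, and for every admissible pair
\[
\|w\|_{L^q_IL^r}\lesssim\|f\|_2+\|g\|_{L^2_IL^{2_*}} .
\]
\end{lemma}

\begin{lemma}[{Comparison of Sobolev norms \cite[Theorem 1.2]{KMVZZ}, \cite{HL}}]\label{equiv}
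We have $\|\sqrt{\La}f\|_{2_*}\lesssim\|\nabla f\|_{2_*}$ for $f\in W^{1,2_*}$. If $2\le r<\frac N{1+\rho_+}$, then $\|\nabla f\|_r\lesssim\|\sqrt{\La}f\|_r$ for $f\in H^1$.
\end{lemma}

\section{Global existence and blow-up in $H^1_a$}\label{sec3}

Throughout this section $\lambda=1$. We use the virial functional
\begin{equation}\label{G}
G=K-\tfrac\beta pP=\beta E-\big(\tfrac\beta2-1\big)K .
\end{equation}

\subsection{The ground state}

\begin{proof}[Proof of Proposition \ref{ground}]
The upper bound on $\alpha$ says that $b<N(1-p/2^*)$. Choose $\ell\in(p,2^*)$ with $b<N(1-p/\ell)$. By H\"older's inequality,
\[
P(h)\le C_R\|h\|_{L^\ell(|x|\le R)}^p+R^{-b}\|h\|_p^p .
\]
By Rellich's theorem, $P(h_n)\to0$ whenever $h_n\rightharpoonup0$ in $H^1$. Hence $P$ attains its maximum on the weakly compact set $\{K\le1,\ M\le1\}$, at some $f\neq0$, and we may take $f\ge0$. The quotient $J$ is invariant under $h\mapsto c\,h(\mu\,\cdot)$, and these maps bring any $h\ne0$ to $K=M=1$. Thus $\sup J\le P(f)\le J(f)$.

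Every maximizer $Q$ of $J$ satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\frac{\beta}{K(Q)}\La Q+\frac\gamma{M(Q)}Q=\frac p{P(Q)}|x|^{-b}|Q|^\alpha Q .
\end{equation}
Take $Q=cf(\mu\,\cdot)$, choosing first $\mu$ and then $c>0$ so that \eqref{poho} holds. Then \eqref{EL} is \eqref{ell}, and $Q>0$ on $\R^N\setminus\{0\}$ by the strong maximum principle.

Conversely, \eqref{ell} and \eqref{EL} together force \eqref{poho}, because $\La$ has no eigenvalue. (An eigenvalue would be positive, and dilations would produce uncountably many.) Finally, \eqref{poho} gives $\sup J=\frac p\gamma(\frac\gamma\beta)^{\beta/2}M(Q)^{-\alpha/2}$. This determines $M(Q)$, and with it $K(Q)$ and $E(Q)$.
\end{proof}

In particular $G(Q)=0$, and for all $f\in H^1$
\begin{equation}\label{GN}
\frac{P(f)}{P(Q)}\le\Big(\frac{K(f)}{K(Q)}\Big)^{\beta/2}\Big(\frac{M(f)}{M(Q)}\Big)^{\gamma/2}.
\end{equation}

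\subsection{A blow-up criterion}

Let $\phi$ be real, smooth and bounded together with its derivatives, with $\nabla\phi(0)=0$. The virial identity (see the appendix) states that $V(t)=\int\phi|u(t)|^2$ satisfies $V'=2\Im\int\bar u\,\nabla\phi\cdot\nabla u$ and
\begin{equation}\label{virial}
\begin{split}
V''={}&4\Re\sum_{j,l}\int\phi_{jl}\,\partial_ju\,\partial_l\bar u+\int\Big(4a\frac{x\cdot\nabla\phi}{|x|^4}-\Delta^2\phi\Big)|u|^2\\
&-\frac2p\int\Big(\alpha\Delta\phi+2b\frac{x\cdot\nabla\phi}{|x|^2}\Big)|x|^{-b}|u|^p .
\end{split}
\end{equation}

\begin{proposition}\label{blow}
Assume \eqref{range}. Let $u$ be a maximal solution with $G(u(t))\le-\delta<0$ for all $t$. If $u_0$ is radial or $|x|u_0\in L^2$, then $T_+$ and $T_-$ are finite.
\end{proposition}

\begin{proof}
By time reversal, it suffices to rule out $T_+=\infty$. Write $r=|x|$ and $\nu=b+\frac{\alpha(N-1)}2$. Since \eqref{range} implies $\alpha<4$, we can fix an integer $k\ge2$ with $2k(1-\frac\alpha4)\ge\nu$. For $R\ge1$ let
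\[
m(r)=\frac{r^{2k}}{R^{2k}+r^{2k}},\qquad \phi(x)=\int_0^{|x|}2s\,(1-m(s))\,ds .
\]
Constants below may depend on $k$ and $M(u_0)$, but not on $R$ or $t$.

The function $\phi$ is smooth and bounded, with bounded derivatives, and $0\le\phi\le|x|^2$. By scaling, $|\Delta^2\phi|\le CR^{-2}$. Moreover,
\begin{equation}\label{m}
0\le rm'\le2km,\qquad m\le(r/R)^j\quad\text{for all real }j\in[0,2k].
\end{equation}
From $\nabla\phi=2(1-m)x$ we get
\[
(\phi_{jl})=2(1-m)I-2m'\,\frac{x\otimes x}{r}\le2(1-m)I,\qquad \Delta\phi=2N(1-m)-2rm' .
\]
Insert this in \eqref{virial}. The terms free of $m$ and $m'$, other than $\Delta^2\phi$, add up to $8G(u)$. Using \eqref{m} for the rest, with $j=2$ in the potential term, we obtain
\begin{equation}\label{key}
V''\le-8\delta-8D+CZ+CR^{-2},
\end{equation}
where
\[
D=\int m|\nabla u|^2,\qquad Z=\int m\,r^{-b}|u|^p .
\]

\emph{Radial data.} We have $|u(r)|^2\le2\int_r^\infty|u||u_r|\,ds$, and $r^{N-1}\sqrt m$ is increasing. Hence
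\[
r^{N-1}\sqrt{m(r)}\,|u(r)|^2\le2\int_r^\infty|u|\,\sqrt m\,|u_r|\,s^{N-1}ds\le CD^{1/2}.
\]
By \eqref{m} and the choice of $k$, we also have $m^{1-\alpha/4}\le(r/R)^\nu$. Therefore
\[
m\,r^{-b}|u|^\alpha=m^{1-\alpha/4}\,r^{-\nu}\big(r^{N-1}\sqrt m\,|u|^2\big)^{\alpha/2}\le CR^{-\nu}D^{\alpha/4}.
\]
Integrating against $|u|^2$ gives $Z\le CR^{-\nu}(1+D)$. For large $R$, \eqref{key} becomes $V''\le-\delta$. This is incompatible with $V\ge0$ on $[0,\infty)$.

\emph{Finite variance.} Fix $T>0$, drop $-8D$ from \eqref{key} and integrate twice:
\[
0\le V(T)\le\|xu_0\|_2^2+4T\|xu_0\|_2\|\nabla u_0\|_2-4\delta T^2+CT\int_0^T\big(Z+R^{-2}\big)\,dt .
\]
As $R\to\infty$ we have $m\to0$ pointwise, so the last term vanishes by dominated convergence. What remains is false for large $T$.
\end{proof}

\subsection{The mass-critical case}

\begin{proof}[Proof of Theorem \ref{crit}]
Here $\beta=2$ and $\gamma=\alpha$. By \eqref{GN} and \eqref{poho},
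\[
2E(u_0)\ge K(u(t))\Big[1-\big(M(u_0)/M(Q)\big)^{\alpha/2}\Big],
\]
which gives a). In case b), $G(u(t))=2E(u_0)<0$, and Proposition \ref{blow} applies.
\end{proof}

\subsection{The intercritical case}

\begin{proof}[Proof of Theorem \ref{inter}]
We may assume $u_0\neq0$. The scaling $u\mapsto u_\mu$ multiplies $M$ by $\mu^{-2s_c}$, and it multiplies $K$ and $E$ by $\mu^{2-2s_c}$. It preserves the hypotheses and the conclusions, so we may assume $M(u_0)=M(Q)$. Then $E(u_0)<E(Q)$.

If $K(u(t))=K(Q)$ for some $t$, then \eqref{GN} gives $P(u(t))\le P(Q)$. Thus $E(u(t))\ge E(Q)$, which is false. So the continuous function $K(u(t))-K(Q)$ keeps its initial sign. In case a) it is negative, so $u$ is bounded in $H^1_a$ and global. In case b) it is positive. Since $\beta>2$ and $G(Q)=0$, \eqref{G} then gives
\begin{equation}\label{Gbound}
G(u(t))=G(u(t))-G(Q)\le\beta\big(E(u_0)-E(Q)\big)<0,
\end{equation}
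and Proposition \ref{blow} applies.
\end{proof}

\begin{remark}
If $\theta=N\alpha/4<1$, Proposition \ref{blow} holds for all $u_0\in H^1$. Indeed, take $2k(1-\theta)\ge b$, so that $m^{1-\theta}r^{-b}\le R^{-b}$. Since $|\nabla\sqrt m|\le C/R$, the H\"older and Sobolev inequalities give
\[
Z\le R^{-b}\|\sqrt m\,u\|_{2^*}^{2\theta}\|u\|_2^{p-2\theta}\le CR^{-b}(1+D),
\]
and we conclude as for radial data. So Theorem \ref{crit} b) needs only $E(u_0)<0$. This recovers the nonradial results of \cite{CF} (for $a=0$ and $N\ge3$) and \cite{BS}.
\end{remark}

\section{Local theory by Kato's method}\label{sec4}

Assume \eqref{hyp} and choose $\sigma$ with
\begin{equation}\label{sigma}
\max\Big\{\rho_+,\ \frac{N-2}2-\frac1{\alpha+1}\Big\}<\sigma<\min\Big\{\frac{N-2}2,\ \frac{N/2-b}{\alpha+1}\Big\}.
\end{equation}
This is possible. Both numbers on the left are less than $\frac{N-2}2$. They are less than $\frac{N/2-b}{\alpha+1}$ by the second condition in \eqref{hyp} and by $\alpha<\frac{4-2b}{N-2}$, respectively.

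Define an admissible pair by $\frac Nr=1+\sigma$ and $\frac2q=\frac{N-2}2-\sigma$. Then
\[
2<r<\frac N{1+\rho_+},\qquad \theta:=\frac12-\frac{\alpha+1}q>0 .
\]
For $I=[0,T]$ with $T\le1$, set
\[
\|v\|_Y=\|v\|_{L^\infty_IL^2}+\|v\|_{L^q_IL^r},\qquad\|u\|_X=\|u\|_Y+\|\nabla u\|_Y .
\]

\begin{lemma}\label{nonlin}
We have $\big\||x|^{-b}|u|^\alpha v\big\|_{L^2_IL^{2_*}}\lesssim T^\theta\|u\|_X^\alpha\|v\|_Y$.
\end{lemma}

\begin{proof}
Let $N/\ell_1=1+(\alpha+1)\sigma$ and $N/\ell_2=(\alpha+1)N/2$. By \eqref{sigma} and $\alpha>\frac{2-2b}N$,
\[
N/\ell_1<N/2_*-b<N/\ell_2 .
\]
We claim that $\||x|^{-b}h\|_{2_*}\lesssim\|h\|_{\ell_1}+\|h\|_{\ell_2}$. The right side bounds $\|h\|_\ell$ for all $\ell\in[\ell_2,\ell_1]$, even when $\ell_2<1$. This settles the case $b=0$. If $b>0$, pick such an $\ell$ with $N/2_*-b<N/\ell<N/2_*$. Then apply H\"older's inequality with $h\in L^{\ell_1}$ on the unit ball, and with $h\in L^\ell$ outside it.

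Taking $h=|u|^\alpha v$ and using $\|u\|_{N/\sigma}\lesssim\|\nabla u\|_r$, we find
\[
\big\||x|^{-b}|u|^\alpha v\big\|_{2_*}\lesssim\|\nabla u\|_r^\alpha\|v\|_r+\|u\|_2^\alpha\|v\|_2 .
\]
H\"older's inequality in time completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LWP}]
Let $F(u)=|x|^{-b}|u|^\alpha u$. Pointwise,
\begin{gather*}
|F(u)|+|\nabla F(u)|\lesssim|x|^{-b}|u|^\alpha\big(|u|+|\nabla u|+|x|^{-1}|u|\big),\\
|F(u)-F(v)|\lesssim|x|^{-b}\big(|u|^\alpha+|v|^\alpha\big)|u-v| .
\end{gather*}
Since $2<r<N$, Hardy's inequality gives $\||x|^{-1}u\|_Y\lesssim\|\nabla u\|_Y$. So Lemmas \ref{nonlin} and \ref{equiv} yield
\[
\|F(u)\|_{L^2_IL^{2_*}}+\|\sqrt{\La}F(u)\|_{L^2_IL^{2_*}}\lesssim T^\theta\|u\|_X^{\alpha+1}.
\]
Define
\[
\Phi(u)(t)=e^{-it\La}u_0+i\lambda\int_0^te^{-i(t-s)\La}F(u(s))\,ds ,
\]
and apply Lemma \ref{strich} to $\Phi(u)$ and to $\sqrt{\La}\Phi(u)$. Whenever $\|u\|_X<\infty$, this shows that $\Phi(u)\in C(I;H^1_a)\cap L^{\tilde q}_IH^{1,\tilde r}_a$ for every admissible $(\tilde q,\tilde r)$. Using Lemmas \ref{equiv} and \ref{nonlin} once more, we also get
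\begin{align}
\|\Phi(u)\|_X&\le C\|u_0\|_{H^1_a}+CT^\theta\|u\|_X^{\alpha+1},\notag\\
\|\Phi(u)-\Phi(v)\|_Y&\le CT^\theta\big(\|u\|_X^\alpha+\|v\|_X^\alpha\big)\|u-v\|_Y.\label{diff}
\end{align}

Let $\Lambda=2C\|u_0\|_{H^1_a}$. The ball $\{\|u\|_X\le\Lambda\}$ is complete for the metric of $Y$, by weak lower semicontinuity of the norms. If $CT^\theta\Lambda^\alpha\le\frac14$, then $\Phi$ maps it to itself and is a contraction. The fixed point is the required solution. By Lemma \ref{equiv}, every solution in the stated class has finite $X$ norm. Uniqueness therefore follows from \eqref{diff} on consecutive short intervals.
\end{proof}

\appendix
\section{The virial identity for $H^1$ solutions}

The formula for $V'$ follows from the equation in $H^{-1}$. We justify \eqref{virial} by the usual regularization; compare \cite[Section 3.3]{Ca}. It suffices to work near $t=0$.

Replace $|x|^{-1}$ by $\omega_n=(|x|^2+1/n)^{-1/2}$ in \eqref{INLS}. Let $v_n$ be the solution with datum $u_0$, and let $K_n,P_n,E_n$ be the corresponding functionals. The coefficients are now smooth and bounded, so the classical theory \cite[Chapters 4 and 5]{Ca} applies. Integration by parts for $H^2$ data, followed by continuous dependence, gives \eqref{virial} for $v_n$. In that identity $|x|^{-s}$ is replaced by $\omega_n^s$ throughout. Since $\omega_n\le|x|^{-1}$, we have $P_n\le P$ and $K_n\sim\|\nabla\cdot\|_2^2$ uniformly in $n$.

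As long as $\|v_n\|_{H^1}\le\Lambda$, the equation bounds $\partial_tv_n$ in $H^{-1}$. Hence $M(v_n(t)-u_0)\le C_\Lambda|t|$, and \eqref{GN} gives
\[
\big|P_n(v_n(t))^{1/p}-P_n(u_0)^{1/p}\big|\le P(v_n(t)-u_0)^{1/p}\le C_\Lambda|t|^{\gamma/(2p)} .
\]
Take $\Lambda$ large in terms of $\|u_0\|_{H^1}$. Conservation of $M$ and $E_n$ then keeps $\|v_n\|_{H^1}\le\Lambda$ on an interval independent of $n$.

On that interval a subsequence converges weakly in $H^1$, for each $t$, to some $v\in L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$. Testing against $C_c^\infty(\R^N\setminus\{0\})$, which is dense in $H^1$, shows that $v$ solves \eqref{INLS}. So $v=u$ by Lemma \ref{cauchy}.

The weak continuity of $P$ gives $P_n(v_n(t))\to P(u(t))$. Also $E_n(u_0)\to E(u_0)$, so $K_n(v_n(t))\to K(u(t))$. Together with weak convergence and conservation of mass, this implies $v_n(t)\to u(t)$ strongly in $H^1$.

Finally, $|x\cdot\nabla\phi|\lesssim|x|^2$, so every integrand in the identity for $v_n$ is bounded by
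\[
C\big(|\nabla v_n|^2+(1+|x|^{-2})|v_n|^2+|x|^{-b}|v_n|^p\big).
\]
We may thus pass to the limit in its time-integrated form. The right side of \eqref{virial} is continuous in $t$, so $V\in C^2$ and \eqref{virial} holds.

\begin{thebibliography}{99}
\bibitem{AJK} J. An, R. Jang and J. Kim, \emph{Global existence and blow-up for the focusing inhomogeneous nonlinear Schr\"odinger equation with inverse-square potential}, Discrete Contin. Dyn. Syst. Ser. B 28 (2023); arXiv:2109.09333.
\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{BS} S. Boulaaras and T. Saanouni, \emph{Mass-critical focusing inhomogeneous NLS with inverse square potential}, Bound. Value Probl. 2025, Paper 62.
\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003).
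\bibitem{CG} L. Campos and C. M. Guzm\'an, \emph{On the inhomogeneous NLS with inverse-square potential}, Z. Angew. Math. Phys. 72 (2021); arXiv:2101.08770.
\bibitem{CF} M. Cardoso and L. G. Farah, \emph{Blow-up of non-radial solutions for the $L^2$ critical inhomogeneous NLS equation}, Nonlinearity 35 (2022).
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
\bibitem{Di} V. D. Dinh, \emph{Blowup of $H^1$ solutions for a class of the focusing inhomogeneous nonlinear Schr\"odinger equation}, Nonlinear Anal. 174 (2018).
\bibitem{Fa} L. G. Farah, \emph{Global well-posedness and blow-up on the energy space for the inhomogeneous nonlinear Schr\"odinger equation}, J. Evol. Equ. 16 (2016).
\bibitem{Gl} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977).
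\bibitem{GM} C. M. Guzm\'an and J. Murphy, \emph{Scattering for the non-radial energy-critical inhomogeneous NLS}, J. Differential Equations 295 (2021).
\bibitem{HL} A. Hassell and P. Lin, \emph{The Riesz transform for homogeneous Schr\"odinger operators on metric cones}, Rev. Mat. Iberoam. 30 (2014).
\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008).
\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).
\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018).
\bibitem{KMVZ} R. Killip, J. Murphy, M. Visan and J. Zheng, \emph{The focusing cubic NLS with inverse-square potential in three space dimensions}, Differential Integral Equations 30 (2017).
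\bibitem{MS} M. Majdoub and T. Saanouni, \emph{Normalized ground states as sharp dynamical thresholds for the inhomogeneous NLS with an inverse-square potential}, arXiv:2610.02933.
\bibitem{ND} N. U. C. Nguyen and V. D. Dinh, \emph{Finite-time blow-up for the four-dimensional mass-critical quadratic nonlinear Schr\"odinger system without mass resonance}, arXiv:2608.18453.
\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991).
\bibitem{OSY} N. Okazawa, T. Suzuki and T. Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations}, Evol. Equ. Control Theory 1 (2012).
\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977).
\bibitem{Su} T. Suzuki, \emph{Solvability of nonlinear Schr\"odinger equations with some critical singular potential via generalized Hardy--Rellich inequalities}, Funkcial. Ekvac. 59 (2016).
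\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\end{thebibliography}

\end{document}
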